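# Center-of-mass law for topological charge pumping in a trapped optical superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A topological charge pump transfers an integer charge per cycle, and cold-atom experiments read this integer from the center-of-mass shift of a trapped cloud. We determine that shift for ideal fermions in the continuum superlattice, including the metallic wings of the cloud. The formula is exact in the thermodynamic limit, for any number of occupied bands and any ratio of pump period to trap period. For slow pumping in a harmonic trap the shift is not quantized. A one-band cloud with an insulating core moves by the Chern number times the ratio of the harmonic to the arithmetic mean of its Fermi radius. We also give a trap shape that removes this factor, an observable that stays exactly quantized, and the Chern numbers of all bands at all lattice depths.

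**Introduction.** Thouless showed that a slowly and periodically deformed one-dimensional insulator transports a charge equal to a Chern number [1,2]. Wang, Troyer and Dai proposed to observe this with fermions in an optical superlattice, through the center of mass (COM) of the trapped cloud [3]. Their simulation of 40 atoms gave a shift of one lattice constant per cycle to about 0.2%. The experiments that followed used the same observable [4,5].

Corrections to quantization are understood for translation-invariant systems of finite size or finite pumping speed [6,7], and the COM has been related to the Chern number for hard walls [8]. A smooth trap is harder, because a finite fraction of the atoms sits in gapless metallic wings however large the cloud is. Reference [3] estimated the length of the wings. Xu, Zhang and Chen studied their effect numerically and found no definite relation between their population and the error [9]. Schouten and Cheianov calculated the trap correction from the insulating core and observed the contribution of the wings numerically [10]. To our knowledge, no formula for that contribution has been given.

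In this Letter we derive one from the Schrödinger equation. We first find all band touchings and Chern numbers of the infinite lattice. We then obtain the COM shift in a trap, evaluate it in closed form for slow pumping, and show how to recover an integer. Complete proofs are in the Supplemental Material.

We use the lattice and protocol of Ref. [3],

$$V_{\rm OL}(x,s)=V_1\cos^2\frac{2\pi x}{d}+V_2\cos^2\Big(\frac{\pi x}{d}-\varphi\Big),\qquad \varphi=\pi s,\quad s=\frac tT, \tag{1}$$

with $V_1\ge0$ and $V_2>0$. Unless they are displayed, $\hbar$, $d$ and $E_R=\hbar^2\pi^2/2md^2$ are set to one.

**Infinite system.** The Bloch Hamiltonian $h(k,s)=(p+k)^2/2m+V_{\rm OL}$ has bands $E_n(k,s)$ and cell-periodic eigenfunctions $u_n$. The Berry curvature and Chern number are

$$\Omega_n=-2\,{\rm Im}\langle\partial_su_n|\partial_ku_n\rangle,\qquad C_n=\int_0^1ds\,\langle\Omega_n\rangle_k , \tag{2}$$

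where $\langle\cdot\rangle_k$ is the Brillouin-zone average. With $n$ filled bands the pumped charge is $\sigma_n=C_1+\dots+C_n$. For the sliding lattice, $V_1=0$, all gaps are open and all $C_n=1$.

For $V_1>0$ define

$$z=i\kappa e^{2i\varphi},\qquad \kappa=\frac{V_2}{4\sqrt{V_1E_R}} . \tag{3}$$

At every depth and phase, the gap above band $n$ is closed if and only if

$$z\in\{n-1,\ n-3,\ \dots,\ 1-n\}. \tag{4}$$

Each of these $n$ points carries unit charge. Along any loop of the parameters $(V_1,V_2,\varphi)$ that avoids them,

$$\sigma_n=\frac1{2\pi}\oint d\arg\prod_{j=0}^{n-1}(z-n+1+2j). \tag{5}$$

The protocol (1) traverses the circle $|z|=\kappa$ once. The first gap therefore never closes, and $C_1=1$ at all depths. For noninteger $\kappa$, counting the enclosed points gives

$$C_n=\begin{cases}1,& n\le\lceil\kappa\rceil,\\ (-1)^{\,n-\lceil\kappa\rceil},& n>\lceil\kappa\rceil.\end{cases} \tag{6}$$

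This reproduces the values $1,-1,1$ found in Ref. [3] at $V_1=V_2=4E_R$ ($\kappa=1/2$), and the closing of the second gap found there at $V_1=E_R$, $V_2=4E_R$ ($\kappa=1$). Lohse *et al.* observed the $\kappa=1$ transition, located it in the tight-binding limit, and found further transitions numerically [5]. All of them lie exactly at integer $\kappa$. For real $z$, Eq. (4) is the classical coexistence theorem for the Whittaker–Hill equation [11], which was connected to superlattices in Ref. [12]. What we add is the absence of other touchings and the charges in Eq. (5).

**Trapped system.** We now consider

$$H(s)=\frac{p^2}{2m}+V_{\rm OL}(x,s)+U(\varepsilon x),\qquad T=\frac{\tau}{\varepsilon}. \tag{7}$$

A harmonic trap of frequency $\omega_{\rm T}$ has $U(X)=X^2/2$ and $\varepsilon^2=m\omega_{\rm T}^2d^2/E_R$. More generally, $U$ may be any smooth even function with $U(0)=0$, $U'(X)>0$ for $X>0$, and $U-X^2/2$ constant at large $|X|$.

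The thermodynamic limit is $\varepsilon\to0$ at fixed $\tau$, that is, at fixed $\omega_{\rm T}T$. The particle number $N$ then grows as $1/\varepsilon$. Some joint limit is necessary: at fixed $N$ and $T\to\infty$ the cloud returns to its nondegenerate ground state.

The initial one-particle density matrix is $\rho(0)=f(H(0))$. The function $f\ge0$ is bounded and piecewise continuous, and vanishes above some energy $E_c$. This covers the ground state, and a thermal cloud at any temperature truncated at an arbitrary trap depth. Let $M$ be the number of bands with $\min_kE_n(k,0)\le E_c$. We assume that the first $M$ gaps stay open, which by Eq. (4) means $\kappa\notin\{1,\dots,M-1\}$.

For a smooth odd function $g$ of at most linear growth, define

$$G[g]=\lim_{\varepsilon\to0}{\rm Tr}\,g(\varepsilon x)\,[\rho(1)-\rho(0)]. \tag{8}$$

The limiting COM shift per cycle is $\Delta\langle x\rangle=G[X]/\mathcal N$, where $\mathcal N=\lim\varepsilon N$.

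Each band has a classical flow on the cylinder $(k,X)$,

$$\frac{dk}{ds}=-\tau U'(X),\qquad \frac{dX}{ds}=\tau\,\partial_kE_n(k,s). \tag{9}$$

Let $f_n(k,X,s)$ be the occupation $f(E_n(k,0)+U(X))$ carried along this flow. Let $X_n^{\rm f}(k,X,s)$ be the position at the end of the cycle of the trajectory that passes through $(k,X)$ at time $s$. Our main result is that the limit (8) exists for every $\tau>0$, and

$$G[g]=\sum_{n=1}^M\int_0^1ds\int\frac{dk\,dX}{2\pi}\;f_n\,\Omega_n\,\frac{\partial\, g(X_n^{\rm f})}{\partial X},\qquad \mathcal N=\sum_{n=1}^M\int\frac{dk\,dX}{2\pi}f_n . \tag{10}$$

The Berry curvature displaces an atom by $\Omega_n\,ds$, and the later motion in the trap multiplies this displacement by $\partial X_n^{\rm f}/\partial X$. This is the structure suggested by wave-packet dynamics [13], and our proof uses ideas from its rigorous versions [14]. The first-order equilibrium formulas of those works require a smooth $f$, which excludes the ground state. We must resolve a shift of order one at a sharp Fermi edge, while individual atoms travel distances of order $N$. We do so by evolving the observable backward in time. Its large part is odd under inversion, so its expectation in the initial state is exactly zero.

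From now on take the ground state, with a chemical potential $\mu$ that is not a band edge at $s=0$. Then $f_n$ is the indicator function of a region. Let $\Gamma_n(s)$ be its boundary, oriented with $k$ increasing on the upper side. Since $\Omega_n$ does not depend on $X$, Green's theorem gives

$$G[g]=\sum_n\int_0^1ds\oint_{\Gamma_n(s)}\frac{dk}{2\pi}\,\Omega_n\,g(X_n^{\rm f}). \tag{11}$$

If band $n$ is full at the trap center, $\Gamma_n(0)$ consists of two curves $X=\pm X_n(k)$, where the Fermi radius $X_n$ solves $U(X_n)=\mu-E_n(k,0)$. These are the orbits of atoms performing Bloch oscillations in the wings [15]. Otherwise $\Gamma_n(0)$ is one contractible loop.

For slow pumping, compare the area of the Fermi sea of band $n$ with the area of the region $E_n(k,s)+U(X)\le\max_kE_n(k,s)$. Call the band *insulating* if the first is larger for every $s$, and *metallic* if it is smaller for every $s$. A band is certainly insulating if $\mu$ exceeds its top at $s=0$ by the largest width it has during the cycle. If every occupied band is of one of these two types, then

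$$G[g]=2\sum_{n\ \rm insulating}C_n\,\frac{\langle g(X_n)/U'(X_n)\rangle_k}{\langle 1/U'(X_n)\rangle_k}+O(1/\tau). \tag{12}$$

In a harmonic trap an insulating band holds $N_n=2\langle X_n\rangle_k/\varepsilon$ atoms to leading order, and $\partial N_n/\partial\mu=2\langle 1/X_n\rangle_k/\varepsilon$. The slow limit of the COM shift is therefore fixed by the Chern numbers and equilibrium quantities:

$$\frac{\Delta\langle x\rangle}{d}=\frac{4}{m\omega_{\rm T}^2d^2N}\sum_{n\ \rm insulating}\frac{C_n}{\partial N_n/\partial\mu}. \tag{13}$$

For a single insulating band this reads $\Delta\langle x\rangle=\eta\,C_1d$, with

$$\eta=\frac1{\langle X_1\rangle_k\langle 1/X_1\rangle_k},\qquad 1-\Big(\frac{l_M}{2l_I+l_M}\Big)^2\le\eta<1 . \tag{14}$$

Here $l_I=\min X_1/\varepsilon$ is the half-length of the core and $l_M=(\max X_1-\min X_1)/\varepsilon$ is the length of a wing. The lower bound is the Kantorovich inequality. The upper bound is the Cauchy–Schwarz inequality, which is strict because a continuum band is never flat. *The COM shift is thus not quantized, even for a large cloud and a slow pump.* The deficit is at most quadratic in the relative length of the wings.

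The origin of $\eta$ is simple. One cycle removes an atom from the left Fermi orbit and adds one to the right. That atom spends more time where the trap force is weak, so its mean position is the harmonic mean of the Fermi radius. The particle number is set by the arithmetic mean.

For a cosine band of width $W$, put $r=W/(\mu-\min_kE_1)$. Then

$$\eta=\frac{\pi^2}{4\,\mathsf K(r)\,\mathsf E(r)}=1-\frac{r^2}{32}+O(r^3), \tag{15}$$

where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals with parameter $r$. The deficit is about 1.5% at $r=1/2$ and 13% at $r=0.9$.

For the sliding lattice, a one-band cloud is insulating as soon as $\mu$ exceeds the band top, and $\eta$ tends to zero logarithmically as $\mu$ approaches it. In that lattice the Fermi curves are stationary, so the $s$ integral in Eq. (11) is a time average along the orbit. Equation (14) then holds exactly whenever $T$ is a multiple of the edge Bloch period $T_B=\pi\hbar\,\partial N/\partial\mu$. This period sets the scale of slow pumping. The run in Ref. [3] has $T=40\hbar/E_R$ and $T_B\approx70\hbar/E_R$, so it lies in the crossover, where the full Eq. (11) is needed.

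An integer can be recovered in two ways. First, if $U'$ is constant across the wings, Eq. (12) gives $\eta=1$. This is the trapped counterpart of pumping assisted by a uniform tilt [16].

Second, one can count atoms on the two sides of the trap, by choosing $g(X)=1/2$ for $X\ge X_0>0$. Suppose that every occupied band satisfies

$$\mu-\max_kE_n(k,0)>U(X_0)+\int_0^1ds\,\big[\max_k\partial_sE_n-\min_k\partial_sE_n\big]. \tag{16}$$

The integral vanishes for the sliding lattice. Under this condition,

$$G[g]=\sigma_M\qquad\text{for every }\tau>0, \tag{17}$$

in line with the local character of quantized transport [2].

Equation (17) is also stable against temperature. A truncated Fermi function is an average of step functions, and Eq. (10) is linear in $f$. Suppose that Eq. (16) holds for $\mu_-\le\mu\le\mu_+$ with the same occupied bands. The thermal error is then at most a temperature-independent constant times $1-f(\mu_-)+f(\mu_+)$. It is activated, although the wings are gapless.

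**Conclusion.** Equations (6) and (10) determine the response of a large trapped Fermi gas to the superlattice pump. They replace the quantization of the COM shift by an exact law, whose slow limit is Eq. (13). The results also hold for impenetrable bosons, which have the same density dynamics [17].

Several questions remain open. We have not bounded the rate of convergence in $N$, removed the cutoff $E_c$, or treated finite interactions. For a band that is neither insulating nor metallic in the above sense, Eq. (10) holds but we have not found its slow limit.

# Supplemental Material

## A. Band touchings and Chern numbers

Put $y=\pi x-\pi/4$ and $q=\sqrt{V_1}/2$. After dropping a constant, the eigenvalue equation is

$$-\psi''-\big[2q^2\cos4y+2q(ze^{-2iy}+\bar ze^{2iy})\big]\psi=E\psi. \tag{S1}$$

*Proof of Eq. (4).* If gap $n$ is closed at energy $E$, every solution obeys $\psi(y+\pi)=(-1)^n\psi(y)$. Solutions are entire, so this also holds for complex $y$. With $\zeta=e^{2iy}$, Eq. (S1) becomes

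$$4(\zeta\partial_\zeta)^2\psi=\big[q^2(\zeta^2+\zeta^{-2})+2q(\bar z\zeta+z/\zeta)+E\big]\psi .$$

Infinity is an irregular singular point of rank one, with characteristic values $\pm q/2$. The standard existence theorem for such points [18] gives a solution with

$$\psi=e^{-q\zeta/2}\,\zeta^{-(1+\bar z)/2}\,[1+O(1/\zeta)]$$

in every closed subsector of $|\arg\zeta|<3\pi/2$. Comparing the rays $\arg\zeta=\pi$ and $\arg\zeta=-\pi$ gives $e^{-i\pi(1+\bar z)}=(-1)^n$. Hence $z$ is a real integer and $n-z$ is odd.

For integer $z$ and $q>0$, the coexistence theorem [11] states that, among the gaps with $n-z$ odd, those with $n<|z|$ are open and those with $n>|z|$ are closed. This proves Eq. (4).

*Proof of Eq. (5).* The set (4) does not depend on $q$. We can therefore deform the loop to a small constant $q$, keeping $z(s)$ fixed, without closing gap $n$ or changing $\sigma_n$. A weak-coupling argument of the type used in Ref. [20] then applies.

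The two states at the edges of gap $n$ have $E=n^2+O(q)$ and lie within $O(q)$ of the span of $e^{\pm iny}$. Eliminating the other plane waves by a convergent Neumann series leaves an exact, energy-dependent Hermitian $2\times2$ matrix. Its diagonal entries are equal because the potential is real.

The potential changes the wave number by $\pm2$ at order $q$ and by $\pm4$ at order $q^2$. A path from $n$ to $-n$ is thus of order at least $q^n$, with equality only if all its steps go downward. Downward steps have amplitudes $-2qz$ and $-q^2$. The off-diagonal entry is consequently

$$b=q^n[p_n(z)+O(q)],$$

uniformly for bounded $z$, where $p_n$ is a polynomial in $z$ alone. Its degree is exactly $n$, because the single path with $n$ steps gives a nonzero term.

At each point of Eq. (4) the eigenvalue is double for all $q$, so $b=0$ there. These $n$ points are therefore all the roots of $p_n$, and $p_n$ is a constant times the product in Eq. (5).

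Thouless's node formula [1,19] states that $\sigma_n$ is the net number of zeros of a real Floquet solution, at an energy in gap $n$, that cross a fixed point from left to right in one cycle. Zeros are simple, so by continuity the energy may be taken at a band edge. Up to $O(q)$, the band-edge function is the sine or cosine of $ny-\frac12\arg b$. One zero crosses for each turn of $b$ around the origin, which proves Eq. (5).

With $\ell=\lceil\kappa\rceil$, the circle $|z|=\kappa$ encloses $n$ roots if $n\le\ell$. For $n>\ell$ it encloses $\ell$ roots if $n-\ell$ is even and $\ell-1$ otherwise. Taking differences gives Eq. (6).

## B. Phase-space method

In Secs. B and C we absorb $\tau$ into $H$, so that $i\varepsilon\partial_s\psi=H\psi$. Constants may depend on $\tau$. Write $H_0=H-U(\varepsilon x)$, $v=\partial_kh$ and $P_n=|u_n\rangle\langle u_n|$.

A *test symbol* $a(k,X)$ is an operator on the unit cell whose kernel $a(k,X;x,y)$ is smooth in all variables, 1-periodic in $x$ and $y$, and compactly supported in $X$. We also require $e^{ik(x-y)}a$ to be $2\pi$-periodic in $k$. The associated operator $\hat a$ on the line has kernel

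$$\hat a(x,y)=A\Big(\varepsilon\frac{x+y}2;x,y\Big),\qquad A(X;x,y)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}e^{ik(x-y)}a(k,X;x,y).$$

Multiplying $A$ by $x-y$ replaces $a$ by $i\partial_ka$. Thus $A$ and its derivatives decay faster than any power of $|x-y|$. It follows that $\hat a$ is uniformly bounded in operator norm, by the Schur test, and in the norm $\|B\|_\varepsilon=(\varepsilon\,{\rm Tr}B^\dagger B)^{1/2}$. Evaluating $X$ at $\varepsilon x$ or $\varepsilon y$ instead of the midpoint changes $\hat a$ by $O(\varepsilon)$ in both norms.

A Riemann sum over unit cells and Parseval's identity give

$$\varepsilon\,{\rm Tr}\,\hat a^\dagger\hat b\to(a,b):=\int\frac{dk\,dX}{2\pi}\,{\rm tr}\,a^\dagger b. \tag{S2}$$

Now differentiate the kernel, and use $U(\varepsilon x)-U(\varepsilon y)=\varepsilon(x-y)U'(X)+O(\varepsilon^3|x-y|^3)$ at the midpoint $X$. In both norms,

$$H\hat a=\widehat{(h+U)a}+O(\varepsilon), \tag{S3}$$

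$$\partial_s\hat a+\frac i\varepsilon[H,\hat a]=\frac i\varepsilon\widehat{[h,a]}+\widehat{La}+O(\varepsilon^2), \tag{S4}$$

where

$$La=\mathcal Da+\tfrac12\{v,\partial_Xa\},\qquad \mathcal D=\partial_s-U'(X)\partial_k,$$

and braces denote the anticommutator.

Fix a band $n\le M$ and drop its index. Let $\alpha(k,X,s)$ be real, smooth, compactly supported and constant along the flow (9). Thus $\mathcal D\alpha+\alpha'\partial_kE=0$, where $\alpha'=\partial_X\alpha$. With $K=h-E$ and $S=K^{-1}(1-P)$, define the gauge-independent test symbols

$$a_0=\alpha P,\qquad a_1=|w\rangle\langle u|+|u\rangle\langle w|,\qquad w=i\alpha S\mathcal Du-\tfrac i2\alpha'(1-P)\partial_ku .$$

Differentiating $hP=EP$ gives $\{v,P\}=2P\,\partial_kE-\{K,\partial_kP\}$. Therefore

$$La_0=\alpha\mathcal DP-\tfrac12\alpha'\{K,\partial_kP\}=-i[h,a_1].$$

For $B=\hat a_0+\varepsilon\hat a_1$, Eq. (S4) becomes

$$\partial_sB+\frac i\varepsilon[H,B]=\varepsilon\widehat{La_1}+O(\varepsilon^2). \tag{S5}$$

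We claim that for all $l\le M$,

$${\rm tr}\,P_la_1=0,\qquad {\rm tr}\,P_lLa_1=\delta_{ln}\,\Omega_n\,\alpha'. \tag{S6}$$

The first identity holds because $w\perp u$. It implies

$${\rm tr}\,P_lLa_1=-{\rm tr}\,a_1\mathcal DP_l+\tfrac12\partial_X\,{\rm tr}\,a_1\{v,P_l\}.$$

For $l=n$, use ${\rm Im}\langle\mathcal Du|(1-P)\partial_ku\rangle=-\Omega/2$ and the fact that $S$ and $K$ are Hermitian. The two terms are

$$-2\,{\rm Re}\langle\mathcal Du|w\rangle=\tfrac12\alpha'\Omega,\qquad -\partial_X{\rm Re}\langle\partial_ku|K|w\rangle=\tfrac12\alpha'\Omega .$$

For $l\ne n$, put $\Delta=E_l-E_n$, $c_D=\langle u_l|\mathcal Du\rangle$ and $c_k=\langle u_l|\partial_ku\rangle$. Then

$$\langle u_l|w\rangle=\frac{i\alpha c_D}{\Delta}-\frac i2\alpha'c_k,\qquad \langle u|\mathcal Du_l\rangle=-\bar c_D,\qquad \langle u|v|u_l\rangle=-\Delta\bar c_k .$$

The two terms are $\alpha'\,{\rm Im}(\bar c_Dc_k)$ and $-\partial_X[\alpha\,{\rm Im}(\bar c_Dc_k)]$. They cancel, because the part of $c_D$ that depends on $X$ is a real multiple of $c_k$. This proves Eq. (S6).

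By linearity, the construction extends to $a_0=\sum_{n\le M}\alpha_nP_n$.

## C. Proof of Eq. (10)

*Step 1: the state at leading order.* For a square-integrable symbol $b$, write $B_\varepsilon\rightsquigarrow b$ if $\lim_j\limsup_{\varepsilon\to0}\|B_\varepsilon-\hat b_j\|_\varepsilon=0$ for test symbols $b_j\to b$. Equation (S2) extends to such families.

At $s=0$ we have $e^{-H}\rightsquigarrow e^{-h-U}$. Indeed, by the Feynman–Kac formula, the kernels $e^{-H}(x,y)$ and $e^{-U(X)}e^{-H_0}(x,y)$ differ by at most a Gaussian in $x-y$ times

$$\mathbb E\,\big|e^{-\int_0^1U(X+\varepsilon\beta_t)dt}-e^{-U(X)}\big|,$$

where $\beta$ is the Brownian bridge measured from the midpoint. For each path, the $L^2(dX)$ norm of the difference tends to zero. By Jensen's inequality it is at most $2\|e^{-U}\|_2$. Dominated convergence, followed by a cutoff of the Gaussian tail in $X$, proves the claim.

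Next suppose that $B_\varepsilon\rightsquigarrow b$. For nonreal $\lambda$, multiplication by $(h+U-\lambda)^{-1}$ preserves test symbols. Equation (S3) then gives

$$F(H)B_\varepsilon\rightsquigarrow F(h+U)\,b$$

for $F(E)=(E-\lambda)^{-1}$. By the Stone–Weierstrass theorem, this extends to continuous $F$ vanishing at infinity.

The spectral measures $\varepsilon\,{\rm Tr}\,B_\varepsilon^\dagger\mathbf 1(H\in\cdot)B_\varepsilon$ thus converge vaguely, and their total masses converge by Eq. (S2). The limit has no atoms, since the level sets of $E_n+U$ have zero area. Hence neighborhoods of infinity and of finitely many points carry arbitrarily small weight, and the statement extends to bounded piecewise continuous $F$.

Choosing $B_\varepsilon=e^{-H}$ and $F(E)=e^Ef(E)$ gives $\rho(0)\rightsquigarrow f(h+U)$. The same argument for $\sqrt f$ gives the formula for $\mathcal N$.

Finally, approximate $f_n(0)$ in $L^2$ by smooth compactly supported functions $\alpha_n(0)$. By Eq. (S5) and unitarity,

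$$\|\rho(s)-\hat a_0(s)\|_\varepsilon\le\|\rho(0)-\hat a_0(0)\|_\varepsilon+O(\varepsilon).$$

The flow (9) preserves area, so

$$\rho(s)\rightsquigarrow R(s):=\sum_{n\le M}f_n(s)P_n(s). \tag{S7}$$

*Step 2: localization of the orbitals.* Let $\psi(s)$ start as a normalized eigenfunction of $H(0)$ with eigenvalue $\lambda\le E_c$. All bounds below are uniform in this choice.

The Schrödinger equation gives $\|H(s)\psi(s)\|\le E_c+\sup|\partial_sV_{\rm OL}|$. Since $\{p^2,x^2\}\ge-2$, the norms $\|p^2\psi(s)\|$ and $\|(\varepsilon x)^2\psi(s)\|$ are bounded as well.

Let $\Pi(s)$ project onto the lowest $M$ bands of $H_0(s)$, and put $Q=1-\Pi$. The kernel of $\Pi$ decays rapidly because gap $M$ is open. At $s=0$,

$$(H-\lambda)Q\psi=[U(\varepsilon x),Q]\psi=O(\varepsilon).$$

On the range of $Q$, the quadratic form of $H-\lambda$ is at least $\min_kE_{M+1}(k,0)-E_c>0$. Hence $\|Q\psi(0)\|=O(\varepsilon)$.

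Take a smooth compactly supported $\chi_0$ that equals one wherever $U\le E_c+1$. The same argument, with $1-\chi_0(\varepsilon x)$ in place of $Q$, gives $\|(1-\chi_0)\psi(0)\|=O(\varepsilon)$.

Let $b(s)=\sum_{n\le M}\beta_n(s)P_n(s)$, where $\beta_n$ is $\chi_0$ carried along the flow of band $n$. We have shown that $\psi(0)=\hat b(0)\psi(0)+O(\varepsilon)$. Equation (S5) then gives $\psi(1)=\hat b(1)\psi(1)+O(\varepsilon)$.

Choose a smooth even cutoff $0\le\chi\le1$ that equals one near the $X$ support of $b(1)$. Evaluating $X$ at $\varepsilon y$ shows that $Q\hat b(1)=O(\varepsilon)$. Evaluating it at $\varepsilon x$ shows that $(1-\chi)\hat b(1)=O(\varepsilon)$. Thus

$$\|Q\psi(1)\|+\|(1-\chi(\varepsilon x))\psi(1)\|=O(\varepsilon). \tag{S8}$$

*Step 3: truncation of the observable.* Put $\tilde g=g\,[1-(1-\chi)^2]$, $\psi=\psi(1)$ and $\phi=(1-\chi)\psi$, with all functions evaluated at $\varepsilon x$. Since $\|\varepsilon x\phi\|^2\le\|\phi\|\,\|(\varepsilon x)^2\psi\|$,

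$$|\langle\psi|g-\tilde g|\psi\rangle|\le{\rm const}\,\|\phi\|\,(\|\phi\|+\|\varepsilon x\phi\|)=O(\varepsilon^{3/2}).$$

Now choose $\alpha_n=\tilde g(X_n^{\rm f})$, which is constant along the flow. Then $a_0(1)=\tilde g(X)\sum_{n\le M}P_n$, and Taylor expansion of the kernel gives $\hat a_0(1)=\frac12\{\tilde g,\Pi\}+O(\varepsilon^2)$.

The remaining part of $\tilde g$ is $\frac12\{\tilde g,Q\}$. By Eq. (S8) and $[Q,\tilde g]=O(\varepsilon)$, its expectation is

$$\langle Q\psi|\tilde g|Q\psi\rangle+{\rm Re}\langle Q\psi|[Q,\tilde g]\psi\rangle=O(\varepsilon^2).$$

The orbitals have total weight $N=O(1/\varepsilon)$, so

$${\rm Tr}\,g(\varepsilon x)\rho(1)={\rm Tr}\,\hat a_0(1)\rho(1)+O(\varepsilon^{1/2}). \tag{S9}$$

*Step 4: parity.* The function $E_n$ is even in $k$ and $U$ is even in $X$. Hence $\alpha_n$ is odd under $(k,X)\to(-k,-X)$. Since $V_{\rm OL}(x,0)$ is even, $\hat a_0(0)$ is odd under spatial inversion while $\rho(0)$ is even. For every $\varepsilon$, therefore,

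$${\rm Tr}\,\hat a_0(0)\rho(0)=0={\rm Tr}\,g(\varepsilon x)\rho(0).$$

Integrating Eq. (S5) against $\rho(s)$ now gives

$${\rm Tr}\,\hat a_0(1)\rho(1)=\int_0^1ds\;\varepsilon\,{\rm Tr}\,\widehat{La_1}\,\rho(s)-\Big[\varepsilon\,{\rm Tr}\,\hat a_1\rho\Big]_0^1+O(\varepsilon).$$

Each trace on the right carries a factor $\varepsilon$, so the leading-order state (S7) determines its limit. By dominated convergence, the right side tends to $\int_0^1(La_1,R)\,ds-[(a_1,R)]_0^1$. By Eq. (S6), this equals

$$\sum_n\int_0^1ds\int\frac{dk\,dX}{2\pi}f_n\,\Omega_n\,\partial_X\alpha_n .$$

Trajectories in the support of $f_n$ end in the support of $b(1)$, near which $\tilde g=g$. Together with Eq. (S9), this proves Eq. (10).

## D. Proof of Eq. (12)

Restore $\tau$ and put $\delta=1/\tau$. In the time variable $\tau s$, Eq. (9) is the flow of the slowly varying Hamiltonian $\mathcal K=E_n(k,s)+U(X)$.

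A one-dimensional band has critical points only at its bottom and top. For an insulating or metallic band, each component of $\Gamma_n(0)$ therefore belongs to a smooth family of regular periodic orbits of the frozen Hamiltonians, with fixed action $I_0$. Their frequency is bounded away from zero.

Introduce action–angle variables $(I,\theta)$ near these orbits. In these variables the Hamiltonian is $\mathcal K_0(I,s)+\delta\mathcal K_1(I,\theta,s)$, where $\mathcal K_1$ comes from the $s$ derivative of the coordinate change. The symmetry $V_{\rm OL}(-x,-s)=V_{\rm OL}(x,s)$ makes $\mathcal K$ even in $s$. We choose the coordinates even in $s$ near $s=0$, so that $\mathcal K_1$ vanishes there.

Two standard canonical averaging steps [21] remove the dependence on the angle at orders $\delta$ and $\delta^2$. In the new variables $(J,\vartheta)=(I,\theta)+O(\delta)$, the Hamiltonian is $\bar{\mathcal K}(J,s;\delta)+O(\delta^3)$. The same bounds hold for derivatives. The first generating function is linear in $\mathcal K_1$, so at $s=0$ the change of variables is only $O(\delta^2)$.

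Label the points of the initial curve by their angle $\theta_0$. Hamilton's equations give

$$J=I_0+O(\delta^2),\qquad \vartheta=\theta_0+\Phi(s)+O(\delta),\qquad \Phi(s)=\delta^{-1}\!\int_0^s\partial_J\bar{\mathcal K}(I_0,s';\delta)\,ds' .$$

The variations $\xi=\delta^{-2}\partial J/\partial\theta_0$ and $\gamma=\partial\vartheta/\partial\theta_0$ satisfy

$$\frac{d\xi}{ds}=O(\delta^2|\xi|+|\gamma|),\qquad \frac{d\gamma}{ds}=O(\delta|\xi|+\delta^2|\gamma|),$$

with $\xi(0)=O(1)$ and $\gamma(0)=1+O(\delta^2)$. Gronwall's inequality gives $\xi=O(1)$ and $\gamma=1+O(\delta)$.

Let $(k_*,X_*)(\theta,s)$ parametrize the frozen orbit of action $I_0$. We have shown that

$$(k,X)(s;\theta_0)=(k_*,X_*)(\theta_0+\Phi(s),s)+O(\delta),$$

and that this may be differentiated once in $\theta_0$. Reverse the angles if necessary to match the orientation of $\Gamma_n$. The component then contributes to Eq. (11)

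$$\int_0^{2\pi}\frac{d\theta_0}{2\pi}\,g\big(X_*(\theta_0+\Phi(1),1)\big)\int_0^1ds\,\big[\Omega_n(k_*,s)\,\partial_\theta k_*\big]_{\theta=\theta_0+\Phi(s)}+O(\delta).$$

Since $1/\Phi'$ and its derivative are $O(\delta)$, one integration by parts replaces the bracket by its average over $\theta$, with error $O(\delta)$. That average is $\nu\langle\Omega_n\rangle_k$, where $\nu$ is the number of times the orbit winds around the Brillouin zone. The inner integral is thus $\nu C_n+O(\delta)$.

The frozen orbit at $s=1$ is the initial one, so the outer integral is the time average of $g$ on the initial curve. A metallic band has $\nu=0$ and does not contribute. For an insulating band, the curves $\pm X_n(k)$ have $\nu=\pm1$, and the time spent in $dk$ is $dk/U'(X_n)$. Since $g$ is odd, the two curves contribute equally. This proves Eq. (12).

## E. Proof of Eq. (17)

Along the flow (9), $d(E_n+U)/ds=\partial_sE_n$ for every $\tau$. On $\Gamma_n(s)$, therefore,

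$$E_n+U\ge\mu+\int_0^s\min_k\partial_sE_n\,ds' .$$

We also have

$$E_n(k,s)\le\max_kE_n(k,0)+\int_0^s\max_k\partial_sE_n\,ds' .$$

Subtracting and using Eq. (16) gives $U(X)>U(X_0)$ on $\Gamma_n(s)$ throughout the cycle. By continuity, the upper curve stays in $X>X_0$ and the lower one in $X<-X_0$. Hence $g(X_n^{\rm f})=\pm1/2$ on them.

The two curves wind once around the Brillouin zone, in opposite directions. Equation (11) becomes

$$G[g]=\sum_{n\le M}\int_0^1ds\,\langle\Omega_n\rangle_k=\sigma_M .$$
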